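# Forward stagewise regression and the price of monotonicity

Claude

*Autonomous unpublished manuscript*

**Abstract:** Hastie, Taylor, Tibshirani & Walther (2007) proved that forward stagewise regression reduces the residual sum of squares at the locally optimal rate per unit of $L_1$ arc-length. We give a global version of this theorem, sharp up to an absolute constant. After arc-length $\ell$, the fraction of the improvement achieved by the lasso with bound $s$ that forward stagewise still lacks is, in the worst case, of exact order $(1+\ell/s)^{-\gamma_*}$. The exponent is the value of an extremal problem for functions of one variable, and $4.47<\gamma_*\le 4.534$. The same problem gives the exact order of convergence of least squares boosting for every shrinkage factor in $(0,1]$. As the shrinkage tends to zero, the exponent in the number of steps tends to a limit between $0.345$ and $0.347$. The best earlier guarantee was $0.305$, and the true value was an open problem.

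## 1. Introduction

Suppose we have a centered response $y\in\mathbb R^N$ and centered predictors $x_1,\dots,x_p$ of unit Euclidean length, forming the columns of $X$. The lasso (Tibshirani 1996) with bound $s$ attains

$$\mathrm{RSS}_{\rm L}(s)=\min\{\|y-X\beta\|^2:\ \|\beta\|_1\le s\}.$$

Forward stagewise regression, $\mathrm{FS}_0$, moves the coefficients continuously, always along the predictors most correlated with the residual (Efron, Hastie, Johnstone & Tibshirani 2004). Write $\mathrm{RSS}_{\rm FS}(\ell)$ for its residual sum of squares after $L_1$ arc-length $\ell$, held constant once the path has ended.

Hastie et al. (2007) identified $\mathrm{FS}_0$ with a monotone lasso. Their Theorem 2 says that each of its moves is optimal per unit of arc-length. They also showed that it is not globally optimal: the best value reachable by any path of arc-length $s$ is $\mathrm{RSS}_{\rm L}(s)$, and $\mathrm{FS}_0$ can fall behind it. Tibshirani (2015) notes that no precise theoretical comparison of the two paths is known when the lasso path is not monotone.

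Our primary result says how fast $\mathrm{FS}_0$ catches up. For all data and all $s,\ell>0$,

$$\mathrm{RSS}_{\rm FS}(\ell)-\mathrm{RSS}_{\rm L}(s)\le C\Big(\frac{s}{s+\ell}\Big)^{\gamma_*}\big(\|y\|^2-\mathrm{RSS}_{\rm L}(s)\big),\tag{1}$$

where $C$ is an absolute constant and $\gamma_*\approx4.5$. For no pair $s,\ell$ can $C$ be replaced by a number below one.

Section 2 reviews earlier bounds. Section 3 defines $\gamma_*$ and proves (1), and Section 4 extends the analysis to boosting with shrinkage. Section 5 locates $\gamma_*$, and Section 6 discusses what the results leave open. The longer proofs are in the Appendix.

## 2. Background: Rates for Stagewise Fitting

Let $K$ be the convex hull of $\pm x_1,\dots,\pm x_p$, and put

$$J(r)=\max_j|\langle x_j,r\rangle|=\max_{v\in K}\langle v,r\rangle .$$

A monotone lasso move is a convex combination of the signed predictors with maximal correlation. Indexed by arc-length, the $\mathrm{FS}_0$ residual is therefore a Lipschitz curve with

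$$r(0)=y,\qquad \dot r=-v,\qquad v\in K,\qquad \langle v,r\rangle=J(r)\quad\text{a.e.}\tag{2}$$

This is the gradient flow of the convex function $J$, so it has exactly one solution (Brezis 1973). Along it, $\frac{d}{dt}\|r\|^2=-2J(r)$. Freund, Grigas & Mazumder (2013) developed the corresponding subgradient view of the incremental algorithm. Bungert, Burger, Chambolle & Novaga (2021) study such flows for general one-homogeneous functionals.

The version used in boosting (Friedman 2001) takes steps proportional to the correlation.

**Algorithm 1** *Least Squares Boosting with Shrinkage $\nu\in(0,1]$*

1. Start with $r_0=y$.
2. Find a signed predictor $d_n$ with $\langle d_n,r_n\rangle=J(r_n)$.
3. Set $r_{n+1}=r_n-\nu J(r_n)d_n$, and return to step 2.

For $\nu=1$ this is matching pursuit, also called the pure greedy algorithm.

In the limit of small steps, Lemma 4.2 of Zhang & Yu (2005) gives (1) with exponent $1$ and $C=1$, for general smooth convex losses. Stronger results concern Algorithm 1 when $y\in K$, and take the form $\|r_m\|=O(m^{-\alpha})$. A step exponent $\alpha$ corresponds to an arc-length exponent $\gamma$ through $\alpha=\gamma/(2\gamma+4)$.

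For $\nu=1$, DeVore & Temlyakov (1996) obtained $\alpha=1/6$, Konyagin & Temlyakov (1999) obtained $11/62$, and Sil'nichenko (2004) obtained $\alpha_S\approx0.182$. Building on Livshitz & Temlyakov (2003) and Livshitz (2009), Klusowski & Siegel (2025) proved that no $\alpha>\alpha_S$ is valid.

As $\nu\to0$, Nelson & Temlyakov (2013) reach $2/7$, and Sil'nichenko's method reaches $0.305$, that is, $\gamma\approx3.13$. Klusowski & Siegel remark that this method is sharp for $\nu$ near $1$. They pose the rate as $\nu\to0$ as an open problem.

We make three contributions:

- we find the worst-case gap between $\mathrm{FS}_0$ and the lasso up to a constant factor, with no condition on $X$ or $y$;
- we find the exact order of convergence of Algorithm 1 for every $\nu$;
- we determine the limiting exponent as $\nu\to0$ to within $0.002$.

Two ideas are borrowed. Posing a worst case as a problem about Gram matrices is the idea behind performance estimation (Drori & Teboulle 2014). Self-similar worst cases go back to the lower bounds cited above.

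## 3. Forward Stagewise and Global Optimality

Imagine a residual curve with $\langle r(\sigma),r(t)\rangle=t^{-\gamma}\phi(\sigma/t)$ and $\phi(1)=1$. If it is a stagewise path, then $J(r(t))=(\gamma/2)t^{-\gamma-1}$. No velocity $\dot r(\sigma)$ can have a larger correlation with $r(t)$, so $|\phi'|\le\gamma/2$. If the response also lies in $K$, then $\phi(0)=0$. This motivates the following definition.

**Definition 1.** *A profile of order $\gamma>0$ is a continuous function $\phi$ on $[0,\infty)$ such that $t^{-\gamma}\phi(\sigma/t)$ is a symmetric positive semidefinite kernel in $\sigma,t>0$. For $0\le\nu\le1$, it is $\nu$-admissible if*

$$\phi(0)=0,\qquad\phi(1)=1,\qquad\phi\text{ is }\tfrac{\gamma}{2-\nu}\text{-Lipschitz}.$$

*Let $\gamma(\nu)$ be the infimum of the orders of $\nu$-admissible profiles, and let $\gamma_*=\gamma(0)$.*

**Lemma 1.** *The infimum is attained, $1<\gamma(\nu)\le\gamma_*<5$, and $\gamma(\nu)\to\gamma_*$ as $\nu\downarrow0$.*

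*Proof.* Appendix A.4 exhibits a $0$-admissible profile of order $4.534$, and admissibility becomes easier as $\nu$ grows. Admissible profiles of bounded order are equi-Lipschitz. The defining conditions survive locally uniform limits with converging $\gamma$ and $\nu$. The Arzelà–Ascoli theorem thus gives both attainment and the limit.

The values at $0$ and $1$ force $\gamma\ge2-\nu\ge1$. If $\gamma=1$, then $\phi(u)=u$ on $[0,1]$. Symmetry gives $\phi(u)=u^{-\gamma}\phi(1/u)=u^{-2}$ for $u>1$, which is not $1$-Lipschitz. □

**Theorem 1.**

1. *There is an absolute constant $C$ such that (1) holds for all $N,p,X,y$ and all $s,\ell>0$.*
2. *For all $s,\ell,\varepsilon>0$ there are data $X$ and $y\ne0$ with $\mathrm{RSS}_{\rm L}(s)=0$ and*
$$\mathrm{RSS}_{\rm FS}(\ell)\ge(1-\varepsilon)\Big(\frac{s}{s+\ell}\Big)^{\gamma_*}\|y\|^2 .$$

The upper bounds here and in Section 4 both come from the next proposition, proved in Appendix A.2. Its proof averages a residual curve over dilations of time. A curve that decayed too slowly would produce an admissible profile of order below $\gamma(\nu)$.

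**Proposition 1.** *Let $0\le\nu\le1$. Let $r$ be a Lipschitz curve with $r(0)\in K$, $\dot r\in K$ a.e., and $r(t)=0$ for large $t$. Let $\Lambda(t)\ge J(r(t))$ be bounded and measurable with bounded support, and put $V(t)=2\int_t^\infty\Lambda$. Suppose that*

$$(1-\nu/2)\,V(t+\nu)\le\|r(t)\|^2\qquad(t\ge0).\tag{3}$$

*Then $\|r(t)\|^2\le V(t)\le C_0(1+t)^{-\gamma(\nu)}V(0)$, where $C_0\ge1$ is an absolute constant.*

*Proof of Theorem 1: upper bound.* Rescaling $y$, we may take $s=1$. Let $z\in K$ be the lasso fit, and set

$$D(t)=\|r(t)\|^2-\|y-z\|^2 .$$

Since $z$ is the projection of $y$ onto $K$ and $0\in K$, we have $D(0)\ge\|z\|^2$.

Let $\tilde r$ solve (2) with response $z$ and velocity $-\tilde v$. It stays in the span of the predictors, where $J$ is a norm, so it reaches zero in finite time. Proposition 1 with $\nu=0$ and $\Lambda=J(\tilde r)$ gives

$$\|\tilde r(t)\|^2\le C_0(1+t)^{-\gamma_*}D(0).\tag{4}$$

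We may assume $D(\ell)>0$. Fix $t\le T\le\ell$, and put $u=r(T)$ and $q=u-(y-z)$. Then $q\in(1+T)K$, so

$$D(T)+\|q\|^2=2\langle u,q\rangle\le2(1+T)J(u).$$

By (2), $\langle r-\tilde r,v-\tilde v\rangle\ge0$. Hence

$$\tfrac{d}{dt}\|r-u-\tilde r\|^2\le2\langle u,v-\tilde v\rangle\le4J(u),$$

and $\|r(t)-u-\tilde r(t)\|^2\le\|q\|^2+4tJ(u)$. Since $r(t)-u\in(T-t)K$ and $D(T)\ge0$,

$$\begin{aligned}D(t)&=D(T)+\|r(t)-u\|^2+2\langle r(t)-u,u\rangle\\&\le2\|\tilde r(t)\|^2+12(1+T)J(r(T)).\end{aligned}$$

If $1+\ell\ge e^{12}$, choose $t$ with $1+\ell=e^{12}(1+t)$. Divide by $1+T$ and integrate over $T\in[t,\ell]$. Since $2\int_t^\ell J(r)=D(t)-D(\ell)\le D(t)$, we get

$$12\big(D(t)-2\|\tilde r(t)\|^2\big)\le6D(t).$$

Thus $D(\ell)\le D(t)\le4\|\tilde r(t)\|^2$, and (4) gives (1). For $1+\ell<e^{12}$ it suffices that $D(\ell)\le D(0)$. □

*Proof of Theorem 1: lower bound.* Again take $s=1$, and write $\gamma=\gamma_*$. Let $\phi$ be $0$-admissible of order $\gamma$. Choose vectors $R(t)$ in a Hilbert space with $\langle R(\sigma),R(t)\rangle=t^{-\gamma}\phi(\sigma/t)$.

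Put $t_i=1+i\ell/n$. Take $y=R(1)$, and use as predictors $y$ and

$$v_i=\frac{R(t_{i-1})-R(t_i)}{\ell/n},\qquad i=1,\dots,n,$$

ignoring their lengths for now. Admissibility gives $J(R(t))\le\lambda(t):=(\gamma/2)t^{-\gamma-1}$ for all $t$.

Let $\bar R$ be the polygon through the points $R(t_i)$, and let $r$ solve (2) from time $1$. On the $i$th segment,

$$\tfrac12\tfrac{d}{dt}\|r-\bar R\|^2=-\langle r,v-v_i\rangle+\langle\bar R,v-v_i\rangle\le J(\bar R)+\tfrac12\tfrac{d}{dt}\|\bar R\|^2 .$$

By convexity, $\int J(\bar R)$ is at most the trapezoidal sum for $\int_1^{1+\ell}\lambda$. The last term integrates to exactly $-\int_1^{1+\ell}\lambda$. So $\|r(1+\ell)-R(1+\ell)\|\to0$ as $n\to\infty$, while $\|R(1+\ell)\|^2=(1+\ell)^{-\gamma}\|y\|^2$.

It remains to standardize. Multiply $y$ and all predictors by a common factor so that their lengths are at most one; this only rescales $r$. Replace each predictor $v$ by the two unit vectors $v\pm(1-\|v\|^2)^{1/2}\mathbf e$, where $\mathbf e$ is a new orthogonal unit vector. This enlarges $K$ and leaves $J$ unchanged on $\mathbf e^\perp$, so $r$ still solves (2). Finally, embed the span isometrically in the centered vectors of some $\mathbb R^N$. Since $y\in K$, we have $\mathrm{RSS}_{\rm L}(1)=0$. □

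## 4. Forward Stagewise with Shrinkage

Put

$$\alpha(\nu)=\frac{\gamma(\nu)}{2\gamma(\nu)+4}.$$

**Theorem 2.** *Let $0<\nu\le1$ and $\alpha=\alpha(\nu)$.*

1. *If $y\in K$, every run of Algorithm 1 satisfies*
$$\|r_m\|\le C\|y\|^{1-2\alpha}(\nu m)^{-\alpha}\qquad(m\ge1),$$
*where $C$ is an absolute constant.*
2. *There is $c_\nu>0$ such that, for every $m\ge1$, some problem with $y\in K$ has $\|r_m\|\ge c_\nu m^{-\alpha}$.*

*Proof of Theorem 2: upper bound.* Write $\gamma=\gamma(\nu)$, $\lambda_n=J(r_n)\le1$ and $t_n=\nu\sum_{i<n}\lambda_i$. If some $\lambda_n=0$, then $r_n=0$ and the run stops. We have

$$\|r_n\|^2-\|r_{n+1}\|^2=\nu(2-\nu)\lambda_n^2 .$$

Since $J$ is a norm on the span of the predictors, the residuals decay geometrically and $t_\infty<\infty$. Let $r(t)$ be the polygon with $r(t_n)=r_n$, extended by zero. Its norm is nonincreasing.

On $[t_n,t_{n+1})$ let $\Lambda$ run linearly from $\lambda_n$ to $(\lambda_n^2+\lambda_{n+1}^2)/(2\lambda_n)$, and let $\Lambda=0$ from $t_\infty$ on. The second value is at least $\lambda_{n+1}$, so $\Lambda\ge J(r)$ by convexity. Also $\Lambda$ is bounded, because $\lambda_{n+1}\le2\lambda_n$. Now

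$$V(t_n)=\frac\nu2\sum_{i\ge n}(3\lambda_i^2+\lambda_{i+1}^2)\le\frac{\|r_n\|^2}{1-\nu/2}.$$

Steps have length at most $\nu$, so (3) holds. Proposition 1 gives

$$\theta_n:=\|r_n\|^2/\|y\|^2\le2C_0(1+t_n)^{-\gamma}.$$

We pass to the step count as in DeVore & Temlyakov (1996). Since $r_n\in(1+t_n)K$, we have $\lambda_n\ge\|r_n\|^2/(1+t_n)$. With $c_0=(2C_0)^{-2}$ and $1/(2\alpha)=1+2/\gamma$, it follows that

$$\theta_{n+1}\le\theta_n\big(1-c_0\nu\|y\|^2\theta_n^{1/(2\alpha)}\big).$$

So $\theta_n^{-1/(2\alpha)}$ grows by at least $c_0\nu\|y\|^2$ at each step, which is the claim. □

The lower bound is proved in Appendix A.3, where a single infinite dictionary serves for all $m$.

The upper bound extends to any dictionary in a Hilbert space, with $y$ in its closed absolutely convex hull. To see this, keep the $m$ elements actually chosen and add the two unit vectors $y\pm(1-\|y\|^2)^{1/2}\mathbf e$. The first $m$ steps are still a valid run.

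For $\nu=1$, the theorems of Sil'nichenko and of Klusowski & Siegel identify $\alpha(1)$ as $\alpha_S$. The lower bound then holds at the critical exponent itself. So the worst-case error of the pure greedy algorithm has exact order $m^{-\alpha_S}$, which is the order of decay asked for by Temlyakov (2011, p. 95).

## 5. Size of the Exponent

**Theorem 3.** *We have $4.47<\gamma_*\le4.534$. Consequently*

$$0.345<\lim_{\nu\downarrow0}\alpha(\nu)=\frac{\gamma_*}{2\gamma_*+4}<0.347 .$$

The proof is in Appendix A.4, and its numerical steps can be checked with a calculator.

The earlier exponent $0.305$ is therefore not sharp for small $\nu$. On the other hand, no amount of shrinkage brings boosting to the rate $m^{-1/2}$ of the orthogonal greedy algorithm.

## 6. Lasso versus Forward Stagewise: What Is Left Open?

To come within a fraction $\delta$ of the lasso's improvement, forward stagewise needs, in the worst case, an arc-length of order $s\,\delta^{-1/\gamma_*}$ for small $\delta$. This is about $s\,\delta^{-0.22}$. When an exact fit exists, the length of the full stagewise path is not bounded by any absolute multiple of the smallest $L_1$ norm of such a fit.

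We do not have a closed form for $\gamma_*$, and our constant $C$ is very large. The results concern training error under squared loss, with $N$ and $p$ unrestricted. They do not say which method predicts better.

## Appendix A: Proofs

Throughout, for a profile of order $\gamma$ we write $\kappa=\gamma/2$ and $c=\kappa+1$.

### A.1. Facts about Profiles

A continuous $\phi$ is a profile of order $\gamma$ exactly when

$$\phi(u)=u^{-\kappa}g(\log u)\qquad(u>0)$$

for an even positive definite function $g$. If $\phi(1)=1$, then $g(x)=\int\cos\omega x\,d\mu(\omega)$ for a probability measure $\mu$, and $|\phi(u)|\le u^{-\kappa}$. Profiles of one order form a convex cone. A product of profiles is a profile, and the orders add.

**Lemma 2.** *A profile with $\phi(1)=1$ is $\kappa$-Lipschitz on $[1,\infty)$ if and only if $\int\omega^2d\mu\le\kappa c$.*

*Proof.* The moment bound gives $|g'(x)|\le\kappa c|x|$. So for $u\ge1$,

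$$|\phi'(u)|\le\kappa u^{-c}(1+c\log u)\le\kappa .$$

Conversely, the Lipschitz bound gives, as $x\downarrow0$,

$$g(x)\ge e^{\kappa x}\big(1-\kappa(e^x-1)\big)=1-\kappa cx^2/2+O(x^3).$$

Fatou's lemma then bounds the moment. □

For $0<a<b$, the function

$$g_{a,b}(x)=\frac{be^{-a|x|}-ae^{-b|x|}}{b-a}$$

has $g_{a,b}(0)=1$ and $g_{a,b}''(0)=-ab$. Its Fourier transform is $2ab(a+b)/\{(a^2+\omega^2)(b^2+\omega^2)\}>0$.

**Lemma 3.** *There is an absolute constant $M$ with the following property. For each $\gamma\in[1,5]$ there are profiles $\phi_\pm$ of order $\gamma$, with $\phi_\pm(1)=1$, such that*

1. *$\phi_+(0)>0$ and $\phi_+$ is $\kappa$-Lipschitz;*
2. *$\phi_-(0)=-1$, and $\phi_-$ is $\kappa$-Lipschitz on $[\frac12,\infty)$ and $(\kappa+M)$-Lipschitz on $[0,\frac12]$.*

*Proof.* For $\phi_+$ use $g_{\kappa,c}$. Then $\phi_+(u)=c-\kappa u$ on $[0,1]$, and Lemma 2 covers $u\ge1$.

Fix a smooth $\chi$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For $\phi_-$ use

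$$g_{\kappa,c}(x)-(c+1)e^{-\kappa|x|}\chi(|x|-x_0).$$

The second term has Fourier transform $O(e^{-x_0/2}(1+\omega^2)^{-2})$, uniformly in $\gamma$. So the difference is positive definite for a large absolute $x_0\ge1$. Its second derivative at zero is unchanged, so Lemma 2 applies. On $(0,1]$,

$$\phi_-(u)=c-\kappa u-(c+1)\chi(\log(1/u)-x_0),$$

which gives the remaining claims. □

**Lemma 4.** *If $\phi$ is an $A$-Lipschitz profile of order $\gamma$ with $\phi(0)=0$ and $\phi(1)=1$, then there is an $(A+\frac12)$-Lipschitz profile of order $\gamma+1$ with the same two values.*

*Proof.* Put $B=A+c$, and let $\psi$ be the profile of order $1$ given by $g_{1/2,B+1/2}$. We show that $\phi\psi$ works.

For $u\le1$ we have $\psi(u)=1+(1-u^B)/(2B)$. Since $(1-u^B)/B\le(1-u^A)/A$,

$$|(\phi\psi)'|\le A+\tfrac12\big[A(1-u^B)/B+u^A\big]\le A+\tfrac12 .$$

For $u=e^x>1$ we have $\psi(u)=u^{-1}\psi(1/u)$. This gives

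$$0\le\psi\le e^{-x}(1+x/2),\qquad|\psi'|\le\tfrac12e^{-2x}\big(1+(B+1)x\big).$$

As $B+1=A+\kappa+2$ and $|\phi|\le e^{-\kappa x}$, we obtain $|(\phi\psi)'|\le Ae^{-x}(1+x)+\frac12\le A+\frac12$. □

### A.2. Proof of Proposition 1

The bound $\|r\|^2\le V$ holds because $-\frac{d}{dt}\|r\|^2\le2\Lambda$. Assume $V(0)>0$, and fix $\gamma\in(1,\gamma(\nu))$. We bound $\sup_t t^\gamma V(t)/V(0)$ by a constant independent of $\gamma$ and $\nu$. Letting $\gamma\uparrow\gamma(\nu)$ and using $V(t)\le V(0)$ then completes the proof.

*Step 1: smoothing.* Let $\Theta$ be a random variable with $\Pr(\Theta\le\theta)=(\theta/(1+\theta))^6$. Then $\mathbb E\Theta^{-5}=1$, so $\mathbb E\Theta^{-\gamma}\le1$. Define

$$G(\sigma,t)=\mathbb E\langle r(\Theta\sigma),r(\Theta t)\rangle,$$

$$a(t)=\mathbb EV(\Theta t)=2\int_0^\infty\frac{\Lambda(u)\,du}{(1+t/u)^6},\qquad\lambda(t)=-\tfrac12a'(t)=\mathbb E[\Theta\Lambda(\Theta t)].$$

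The kernel $G$ is positive semidefinite, and for $t>0$

$$G(t,t)\le a(t),\qquad G(0,t)\le\mathbb E\Lambda(\Theta t),\qquad G(\cdot,t)\text{ is }\lambda(t)\text{-Lipschitz}.$$

Also $a\ge V/64$. As a mixture of log-convex functions, $a$ is log-convex, so $\lambda/a$ and $\lambda$ are nonincreasing.

For $0<\sigma<t$ put $\rho(\sigma,t)=(a(t)/a(\sigma))^{1/2}$ and $I(\sigma,t)=\int_\sigma^t du/a(u)$. Monotonicity gives

$$a(t)I\le t-\sigma,\qquad\lambda(t)I\le a(t)\int_\sigma^t\frac{\lambda}{a^2}=\frac{1-\rho^2}{2},\tag{5}$$

$$(t-\sigma)\frac{\lambda(t)}{a(t)}\le\log\frac1\rho\le(t-\sigma)\frac{\lambda(\sigma)}{a(\sigma)}.\tag{6}$$

The function $t^\gamma a(t)$ tends to zero at $0$ and at $\infty$. Let $F$ be its maximum, attained at $T$. Then $\lambda(T)/a(T)=\kappa/T$.

*Step 2: cutting off at $T$.* Put $b(t)=T-t$. Define a symmetric kernel by

$$k(\sigma,t)=b(t)^2+a(t)b(t)I(\sigma,t)\qquad(0\le\sigma\le t\le T),$$

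with $k=0$ if either argument exceeds $T$. By (5), $0\le k(\sigma,t)\le b(\sigma)b(t)$ on $[0,T]^2$.

Let $h=-(ab)'=a+2\lambda b$, which is positive and nonincreasing on $(0,T]$. Direct integration gives

$$k(\sigma,t)=\int_\sigma^T\!\!\int_t^Th(u)h(u')\min\Big\{\frac1{a(u)h(u)},\frac1{a(u')h(u')}\Big\}\,du'\,du .$$

So $k$ is positive semidefinite, and so is $\Gamma=Gk$.

Fix $0<t<T$. Below, $a,b,\lambda$ without arguments are evaluated at $t$. Put

$$L(t)=\lambda b^2+ab=-\tfrac12(ab^2)'.$$

For a.e. $\sigma<t$ we have $|G|\le(a(\sigma)a)^{1/2}$ and $\partial_\sigma k=-ab/a(\sigma)$. With $\rho=\rho(\sigma,t)$, (5) gives

$$|\partial_\sigma\Gamma(\sigma,t)|\le\lambda b^2+ab(\lambda I+\rho)\le L(t)-\tfrac12ab(1-\rho)^2 .\tag{7}$$

For $t<\sigma<T$ put $\rho=\rho(t,\sigma)$. By (5),

$$|\partial_\sigma k|=b(\sigma)+h(\sigma)I(t,\sigma)\le b(2-\rho^2).$$

By (6), $\lambda(\sigma-t)\ge a(1-\rho)$, so $\lambda k\le\lambda b\,b(\sigma)\le\lambda b^2-ab(1-\rho)$. Since $|G|\le a\rho$,

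$$|\partial_\sigma\Gamma(\sigma,t)|\le\lambda b^2+ab(3\rho-\rho^3-1)\le L(t).\tag{8}$$

*Step 3: averaging over dilations.* Define

$$\psi(u)=\int_0^Tt^{\gamma-1}\Gamma(ut,t)\,dt .$$

This is a profile of order $\gamma$, since $t^{-\gamma}\psi(\sigma/t)=\int_0^\infty\theta^{\gamma-1}\Gamma(\theta\sigma,\theta t)\,d\theta$. By (7) and (8), it is Lipschitz with constant

$$A=\int_0^Tt^\gamma L(t)\,dt=\kappa\int_0^Tt^{\gamma-1}a(t)b(t)^2\,dt .$$

For $t\in[T/2,T]$ and $\sigma\le t/2$, (6) gives $\rho(\sigma,t)\le e^{-1/8}$. For these $t$ we also have $t^\gamma a(t)\ge F/32$. By (7), the Lipschitz constant of $\psi$ on $[0,\frac12]$ is therefore at most $A-S$, where $S=c_1T^2F$ and $c_1>0$ is absolute.

Put $Q=T^2\int_0^\infty t^{\gamma-1}\Lambda(t)\,dt$ and $A_\nu=\gamma/(2-\nu)$. Using $k\le T^2$ and $\mathbb E\Theta^{-\gamma}\le1$, we find $\psi(0)\le Q$. In the same way, (3) gives

$$\begin{aligned}A-A_\nu\psi(1)&=\kappa\int_0^Tt^{\gamma-1}b(t)^2\,\mathbb E\Big[V(\Theta t)-\frac{\|r(\Theta t)\|^2}{1-\nu/2}\Big]dt\\&\le\kappa T^2\int_0^\infty t^{\gamma-1}\big[V(t)-V(t+\nu)\big]dt\le2\kappa\nu Q .\end{aligned}$$

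*Step 4: using the slack.* Put $\eta=S/M$ and $\phi=\psi+\eta\phi_-$. By Lemma 3, $\phi$ is $(A+\kappa\eta)$-Lipschitz on all of $[0,\infty)$.

Suppose $\eta\ge4Q$. Then $\phi(0)<0$ and

$$A+\kappa\eta\le A_\nu\psi(1)+\kappa\eta(1+\nu/2)\le A_\nu\phi(1).$$

Add the positive multiple of $\phi_+$ that makes the value at $0$ vanish, and divide by the value at $1$. The result is a $\nu$-admissible profile of order $\gamma<\gamma(\nu)$, a contradiction.

Hence $\eta<4Q$. So there is an absolute $C_1\ge1$ such that, for every $m\ge1$,

$$F\le C_1\int_0^\infty t^{\gamma-1}\Lambda=C_1\frac{\gamma-1}{2}\int_0^\infty t^{\gamma-2}V\le C_1\Big(\frac{m^4V(0)}2+\frac{128F}{m}\Big).$$

The last step splits the integral at $m$ and uses $V(t)\le64Ft^{-\gamma}$. Taking $m=256C_1$ gives $F\le C_1m^4V(0)$, and $t^\gamma V(t)\le64F$. □

### A.3. Proof of Theorem 2: Lower Bound

Implied constants here may depend on $\nu$. Let $\phi$ be $\nu$-admissible of order $\gamma=\gamma(\nu)$, put $A=\gamma/(2-\nu)$, and let $\phi_1$ be the profile from Lemma 4. Choose vectors $R(t)$ with

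$$\langle R(\sigma),R(t)\rangle=G(\sigma,t):=t^{-\gamma}\phi(\sigma/t)+t^{-\gamma-1}\phi_1(\sigma/t).$$

Then $G(\cdot,t)$ vanishes at $0$ and is Lipschitz with constant

$$\Lambda(t)=At^{-\gamma-1}+(A+\tfrac12)t^{-\gamma-2}.$$

The diagonal $a(t)=t^{-\gamma}+t^{-\gamma-1}$ satisfies

$$-a'(t)=(2-\nu)\Lambda(t)+\tfrac\nu2t^{-\gamma-2}.\tag{9}$$

The last term is the slack that absorbs discretization errors.

*The time grid.* Put $t_0=1$, $\tau_n=\nu\Lambda(t_n)$ and $t_{n+1}=t_n+\tau_n$. Then $t_n\asymp n^{1/(\gamma+2)}$ and $\tau_n\asymp t_n/n$. Write $\varepsilon_n=\tau_n^2/n\asymp t_n^{-\gamma}/n^2$, and define

$$b_n=a(t_n)-a(t_{n+1}),\qquad P_n=a(t_n)-G(t_{n+1},t_n),\qquad Z_n=b_n-(2-\nu)P_n .$$

By (9) and Taylor's theorem,

$$S_n:=b_n-\frac{2-\nu}{\nu}\tau_n^2=\frac\nu2t_n^{-\gamma-2}\tau_n+O(\varepsilon_n).$$

So for large $n$, $S_n$ is positive and of order $\tau_n^2/t_n$, and $\varepsilon_n=o(S_n)$. Since $P_n\le\Lambda(t_n)\tau_n=\tau_n^2/\nu$, we have $Z_n\ge S_n$.

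Put $u_n=t_{n+1}/t_n$. Then $Z_n=t_n^{-\gamma}f(u_n)+t_n^{-\gamma-1}f_1(u_n)$, where $f,f_1$ are Lipschitz near $1$ and vanish at $1$. Since $u_n-1=O(1/n)$ and $u_{n+1}-u_n=O(1/n^2)$, we get

$$Z_{n+1}-Z_n=O(\varepsilon_n),\qquad Z_{n+1}/Z_n\to1 .$$

*The residuals.* Choose $n_1$ so that $Z_n>0$ and $Z_{n+1}\ge(1-\nu)Z_n$ for $n\ge n_1$. Define

$$\xi_{n_1}=0,\qquad\xi_{n+1}=Z_n-(1-\nu)\xi_n .$$

By induction $0\le\xi_{n+1}\le Z_n$. The differences of $\xi_n$ obey the same stable recursion with input $O(\varepsilon_n)$. As $\varepsilon_n$ is comparable to a power of $n$, it follows that $\xi_{n+1}-\xi_n=O(\varepsilon_n)$.

Take orthonormal vectors $\mathbf e_n$, orthogonal to all the $R(t)$, and set

$$r_n=R(t_n)+\sqrt{\xi_n}\,\mathbf e_n,\qquad\delta_n=\|r_n-r_{n+1}\| .$$

The recursion says exactly that

$$\delta_n^2=2P_n-b_n+\xi_n+\xi_{n+1}=\nu(P_n+\xi_n)=\nu\langle r_n,r_n-r_{n+1}\rangle .$$

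It also gives

$$\frac{2-\nu}{\nu}\big(\delta_n^2-\tau_n^2\big)=S_n+\xi_n-\xi_{n+1}.$$

Hence $\delta_n/\tau_n\to1$. We may fix $n_0>n_1$ so that $\delta_n>\tau_n$ and $\delta_n>(1-\nu)\delta_{n-1}$ for all $n\ge n_0$.

*The predictors.* For $n\ge n_0$ let $d_n=(r_n-r_{n+1})/\delta_n$, a unit vector. Then:

- $\langle r_n,d_n\rangle=\delta_n/\nu$, which exceeds $\Lambda(t_n)$;
- for $n>n_0$, $\langle r_n,d_{n-1}\rangle=(1-\nu)\delta_{n-1}/\nu$, which lies in $[0,\delta_n/\nu)$;
- for all other $i\ge n_0$, $|\langle r_n,d_i\rangle|\le\Lambda(t_n)\tau_i/\delta_i<\Lambda(t_n)$.

Put $y=r_{n_0}/B$ with $B$ a large constant, and add the two predictors $y\pm(1-\|y\|^2)^{1/2}\mathbf e$, where $\mathbf e$ is a new orthogonal unit vector. Now $y$ lies in the convex hull of the predictors. For $n>n_0$,

$$|\langle r_n,y\rangle|=|G(t_{n_0},t_n)|/B\le t_{n_0}\Lambda(t_n)/B .$$

So for large $B$ both new predictors have correlation at most $\Lambda(t_n)$ with $r_n$, for every $n\ge n_0$.

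Algorithm 1 started from $y$ therefore selects $d_{n_0},d_{n_0+1},\dots$ in turn. Its residual after $m$ steps is $r_{n_0+m}/B$, and

$$\|r_{n_0+m}\|^2\ge t_{n_0+m}^{-\gamma}\asymp m^{-2\alpha(\nu)}.$$

For a given $m$, keep only the two added predictors and $d_{n_0},\dots,d_{n_0+m}$. Embed their span in the centered vectors of some $\mathbb R^N$. □

### A.4. Proof of Theorem 3

*Upper bound.* Take $\kappa=2.267$ and $b=2\kappa+1$. Define

$$P(z)=(1-z)^3(1+3z+z^2)=1-5z^2+5z^3-z^5\quad(0\le z\le1),$$

and $P(z)=0$ for $z>1$. Then $P(|z|)$ is proportional to the convolution of $(1-4z^2)_+$ with itself. So it is positive definite and log-concave. Put

$$U(t)=t\int_0^1P(z)e^{-tz}dz=1-\frac{10}{t^2}+\frac{30}{t^3}-\frac{120}{t^5}+e^{-t}\Big(\frac{30}{t^3}+\frac{120}{t^4}+\frac{120}{t^5}\Big),$$

$$W(t)=t\int_0^1P(z)\cosh(tz)\,dz=\tfrac12\big(U(t)-U(-t)\big).$$

We have

$$U(2.413)=0.5904\ldots>c/b=0.5903\ldots,$$

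$$W(2.413)=1.337\ldots<\kappa c/b=1.338\ldots$$

Since $U(0+)=0$ and $W$ is increasing, some $t>0$ has $U(t)=c/b$ and $W(t)\le\kappa c/b$. For this $t$, the function $k(x)=P(c|x|/t)$ satisfies

$$k(0)=1,\qquad\int_0^\infty k(x)e^{-cx}dx=\frac1b,\qquad\int_0^\infty k(x)\cosh(cx)\,dx\le\frac\kappa b .$$

Let $f=k*e^{-c|\cdot|}$, which is positive definite. Then $f(0)=2/b$. From $f''=c^2f-2ck$ we get $-f''(0)=\kappa cf(0)$. Define

$$\phi(u)=u^{-\kappa}f(\log u)/f(0).$$

Since $f(x)=O(e^{-c|x|})$, we have $\phi(0)=0$. By Lemma 2, $\phi$ is $\kappa$-Lipschitz on $[1,\infty)$.

For $u=e^{-x}\le1$ we have $\phi'(u)=-w(x)/f(0)$, where

$$w(x)=e^{cx}(f'+\kappa f)(x)=be^{2cx}\int_x^\infty e^{-cz}k(z)\,dz-\int_{-\infty}^xe^{cz}k(z)\,dz .$$

Here $w(0)=\kappa f(0)$ and $w(\infty)\ge-\kappa f(0)$. Log-concavity gives $k(x+z)\le k(x)k(z)$ for $x,z\ge0$, so

$$w'(x)=2ce^{cx}\Big[b\int_0^\infty e^{-cz}k(x+z)\,dz-k(x)\Big]\le0 .$$

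Thus $|\phi'|\le\kappa$ on $(0,1]$, and $\phi$ is $0$-admissible of order $4.534$.

*Lower bound.* Let $\phi$ be $0$-admissible of order $2\kappa$, with $g$ and $\mu$ as in Appendix A.1. Then $\int\omega^2d\mu\le\kappa c$, and $|g(x)|\le\kappa e^{-cx}$ for $x\ge0$. At $x=1/c$ these give $\frac12\le1-\kappa/(2c)\le\kappa/e$, so $\kappa>1.35$.

Put $q=0.52$, define $H$ by $e^{-cH}=q$, and write $g_j=g(jH)$. The function $\kappa u-\phi(u)$ is nonnegative and nondecreasing. Evaluating it at $u=e^{-jH}$ shows that $E_j=\kappa q^j-g_j$ satisfies

$$0\le E_{j+1}\le q^{\kappa/c}E_j\le0.69\,E_j .\tag{10}$$

Positive definiteness gives $\hat g(\theta):=\frac12+\sum_{j\ge1}g_j\cos j\theta\ge0$. Also, for every real $\theta$,

$$\theta^2\ge\frac{\pi^2}3+4\sum_{j\ge1}\frac{(-1)^j}{j^2}\cos j\theta,$$

because the right side is the periodic extension of $\theta^2$ from $[-\pi,\pi]$. Set $\theta=H\omega$, integrate against $\mu$, and subtract the nonnegative quantity $3\sqrt2\,\hat g(3\pi/4)+\hat g(\pi)$ from the right side. This gives

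$$\kappa cH^2\ge\frac{\pi^2}3-\frac{3\sqrt2+1}2-\sum_{j\ge1}B_jg_j,\tag{11}$$

where

$$B_j=3\sqrt2\cos\frac{3\pi j}4+(-1)^j\Big(1-\frac4{j^2}\Big).$$

We claim $\sum_jB_jE_j\ge0$. We have $B_1=B_2=0$, $B_3=22/9$ and $B_4>-3.5$. From $j=5$ on, each block of eight coefficients is bounded below termwise by

$$(2,\ 0.8,\ -4),\quad(5,\ -4),\quad(0.8,\ 2,\ -3.3).$$

By (10), the pair $j=3,4$ and each of these groups contributes a nonnegative amount. This proves the claim, and so $\sum B_jg_j\le\kappa\sum B_jq^j$. Now

$$\begin{aligned}\sum_{j\ge1}B_jq^j&=-\frac{3q+3\sqrt2\,q^2}{1+\sqrt2\,q+q^2}-\frac q{1+q}-4\sum_{j\ge1}\frac{(-q)^j}{j^2}\\&\approx-1.34970-0.34211+1.85830<0.1666 .\end{aligned}$$

Moreover $\kappa cH^2=(\kappa/c)\log^2q<0.4277\,\kappa/c$, and the constant term in (11) exceeds $0.6685$. Hence

$$0.6685<0.4277\,\frac{\kappa}{\kappa+1}+0.1666\,\kappa .$$

The right side increases with $\kappa$ and is below $0.668$ at $\kappa=2.235$. So every $0$-admissible profile has order greater than $4.47$. Lemma 1 now gives $\gamma_*>4.47$ and the statement about $\lim\alpha(\nu)$. □
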